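# When is there a Kamp theorem for message passing?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bollig, Fortin and Gastin asked whether finitely many first-order definable modalities can capture first-order logic over message sequence charts. We answer this for every communication topology. Such a set exists if and only if each connected component has at most as many channels as processes. In the fully connected model it exists for two processes and does not exist for three or more. The positive proof also shows that Metric Temporal Logic with integer constants is expressively complete for FO(<,+1) over the non-negative reals. This refutes a 2007 conjecture of Hirshfeld and Rabinovich.

## 1. Introduction

### The problem

A *topology* is a finite directed graph $\Gamma=(V,\mathit{Ch})$ of processes and channels. A *message sequence chart* (MSC) over $\Gamma$ is a nonempty set of events, partitioned into chains $E_p$ ($p\in V$), with a message relation $\lhd$. Each chain is finite or of order type $\omega$, and $\to$ denotes successor within a chain. We require that:

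- each event belongs to at most one message;
- the messages from $E_p$ to $E_q$ form an order-preserving partial bijection, which is empty unless $(p,q)\in \mathit{Ch}$;
- ${\to}\cup{\lhd}$ is acyclic.

The reflexive transitive closure of ${\to}\cup{\lhd}$ is the *happened-before* relation. First-order logic (FO) may use $\to$, $\lhd$, happened-before, process names, and atomic propositions labelling the events.

A *modality* is an FO formula $\mu(x;X_1,\dots,X_s)$ with unary predicate arguments. A set of modalities generates a temporal logic from propositions, process names and Boolean connectives. The set is *expressively complete* if every FO formula $\varphi(x)$ is equivalent to a temporal formula. For words, Kamp's theorem [9] says that Until and Since suffice.

### Previous results

**Message passing.** Bollig, Fortin and Gastin [1] proved that FO over MSCs equals a star-free propositional dynamic logic, which has an infinite family of loop operators. They deduced the three-variable property, which Fortin [2] extended to linear orders with interval-preserving relations. That property does not imply the existence of a finite expressively complete set of modalities [6]. Whether MSCs admit one is left open in the conclusion of [1].

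**Real time.** Let $C_nP$ say that $P$ holds at least $n$ times in the next time unit. Hirshfeld and Rabinovich [5] proved that over $\mathbb R$ no family of modalities of bounded quantifier rank expresses all $C_n$. They conjectured the same for $\mathbb R_{\ge0}$ [5, §1 and end of §4].

The known completeness theorems for Metric Temporal Logic (MTL) and its relatives each require something extra:

- a bounded time domain (Ouaknine, Rabinovich and Worrell [10]);
- all rational constants (Hunter, Ouaknine and Worrell [8]);
- a dense group of constants, or all counting modalities (Hunter [7]);
- a predicate for the integers (Rabinovich [12]).

### New results

Components, walks and cycles of $\Gamma$ refer to the undirected multigraph with one edge per channel. Thus two opposite channels form a cycle.

**Theorem A.** *Let $\Gamma$ be a topology.*

1. *Suppose each component has at most as many channels as processes, that is, at most one cycle. Then a set of nine modalities is expressively complete over finite and infinite MSCs.*
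2. *Otherwise, for every $k$ there is an FO sentence, without atomic propositions, that is not equivalent over finite MSCs to any temporal formula whose modalities have quantifier rank at most $k$.*

In [1] every ordered pair of distinct processes is a channel. The answer to their question is therefore yes exactly when $|V|\le2$.

**Theorem B.** *Over $\mathbb R_{\ge0}$ with arbitrary unary predicates, every $\mathrm{FO}(<,+1)$ formula $\varphi(x)$ is equivalent to a formula built from the five modalities*
$$\mathbf U,\qquad \mathbf S,\qquad \Diamond_{(0,1)},\qquad \Diamond_{=1},\qquad \Diamond^-_{=1}.$$

Here $\mathbf U$ and $\mathbf S$ are strict Until and Since. The diamonds say that their argument holds somewhere in $(x,x+1)$, at $x+1$, and at $x-1\ge0$, respectively. In particular these five modalities express every $C_n$, so the conjecture of [5] is false.

Incompleteness over $\mathbb R_{\ge0}$ is sometimes quoted as a fact. The preprint of [8] sketches it using $C_2$ and the signal $P=\{2n/3:n\in\mathbb N\}$, which [5] used for a logic without $\Diamond_{=1}$. That example does not survive the addition of $\Diamond_{=1}$. With $R=\Diamond_{=1}P$, the formula $C_2P$ agrees on this signal with $\neg R\wedge(\neg R\,\mathbf U\,P)$. The main results of [8] are unaffected.

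### Method

The starting point is Hunter's idea [7]. He reduces FO(<,+1) to order-only statements about a single window $(x,x+1)$, and shows that counting in that window is all these statements require. We carry out this reduction with $x+1$ replaced by the map that follows messages once around a cycle of $\Gamma$.

The main new step, Lemma 3, shows that counting is itself expressible when time has a beginning. When a component has two cycles, no finite set of windows suffices. We prove this in Section 5 using locality and a finite monoid.

### Standard tools

The *$k$-type* of a structure is the set of FO sentences of quantifier rank at most $k$ that it satisfies. Over a finite relational signature there are finitely many $k$-types, each described by one sentence. Marked points are treated as singleton predicates.

**Kamp's theorem** [9, 11]. Every FO(<) formula with one free variable is equivalent, over all Dedekind-complete labelled chains, to a formula using $\mathbf U$ and $\mathbf S$.

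**Composition** (see [13]). The $k$-type of an ordered sum of labelled chains is determined by the $k$-type of the index chain, labelled with the $k$-types of the summands.

**Gaifman's theorem** [3]. Let $\varphi(x)$ be a relational formula of rank $k$, and let $r=7^k$. Then $\varphi$ is equivalent to a Boolean combination of:

- formulas relativized to the $r$-ball around $x$ in the Gaifman graph;
- sentences saying that there are $s$ points at pairwise distance greater than $2t$, each satisfying a given formula relativized to its $t$-ball, where $t\le r$.

## 2. Networks of chains

We prove both positive results in one setting.

Each channel gives two opposite *arcs* $a$ and $\bar a$. A *network* over $\Gamma$ consists of the following data.

- For each $p\in V$, a chain $A_p$ with unary predicates, in which every subset has a supremum and an infimum. Its endpoints are $\bot$ and $\top$.
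- For each arc $a$ from $p$ to $q$, a set $D_a\subseteq A_p$ and an order isomorphism $a:D_a\to D_{\bar a}$ with inverse $\bar a$.

We require that the two *roundings* $\min(D_a\cap[x,\top])$ and $\max(D_a\cap[\bot,x])$ exist for every $x\in A_p$. Applying $a$ after them gives monotone maps $a^+,a^-:A_p\to A_q$ respectively, called *steps*. They fix $\bot$ and $\top$, and satisfy
$$a^+(x)\le y\iff x\le\bar a^-(y).$$
A *transport* along a walk is a composition of steps, one for each arc, with any choice of signs.

Assume that each component has at most one cycle. For each $p$ on a cycle, fix a walk from $p$ once around that cycle. Let $f_p$ be the all-plus transport along it, and $f_p^*$ the all-minus transport along its reverse. We call these the *return maps*. They satisfy
$$f_p(x)\le y\iff x\le f_p^*(y).\tag{1}$$

Fix a class of networks. From now on a set, map or relation means one in each member of the class. All equivalences and bounds are uniform over the class.

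Suppose that certain subsets of the $A_p$ are designated *expressible*. A relation on a single $A_p$ is *local* if an FO(<) formula over $A_p$ with expressible predicates defines it. A map $A_p\to A_p$ is local if its graph is. We make five assumptions.

- **(H1)** The given predicates, the sets $D_a$, and all unary local relations are expressible.
- **(H2)** If $X$ is expressible, so is $a(X\cap D_a)$.
- **(H3)** If $X\subseteq A_q$ is expressible, so is $\{x\in A_p:X\neq\emptyset\}$.
- **(H4)** For every return map $F$ and expressible $X$, the sets $\{x:x\le Fx\}$ and $\{x:X\cap(x,Fx]\ne\emptyset\}$ are expressible.
- **(H5)** No return map $F$ admits an infinite sequence with $x_{i+1}<Fx_{i+1}\le x_i$ for all $i$.

The *window* $(x,Fx]$ is empty when $Fx\le x$. Assumption (H5) is the sense in which time has a beginning.

**Theorem C.** *Under these assumptions, every subset of $A_p$ defined by a first-order formula of the many-sorted network is expressible.*

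## 3. Proof of Theorem C

A *term* is a composition of steps and monotone local maps. It is *closed* if it maps some $A_p$ to itself. Roundings are monotone local maps. By (H1) and (H2), the preimage of an expressible set under a term is expressible. We use this throughout.

### 3.1 Eliminating quantifiers

Call a formula *basic* if it has the form $x\in X$, $y<\tau x$ or $y>\tau x$, where $X$ is expressible, $\tau$ is a term, and $x,y$ are distinct variables. The next lemma plays the role of the interval normal forms in [7] and [1, 2].

**Lemma 1.**

(a) *Every local relation is a Boolean combination of basic formulas whose terms are monotone local maps.*

(b) *Suppose $\{x:\tau x<x\}$ and $\{x:\tau x>x\}$ are expressible for every closed term $\tau$. Then every first-order formula with at least one free variable is a Boolean combination of basic formulas. In particular, Theorem C follows.*

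*Proof.* We prove (b). Part (a) has the same proof, using one sort and only monotone local maps, for which the hypothesis holds by (H1).

We first show that a comparison of $\tau y$ with $z$ can be solved for $y$. Let $e$ be a monotone local map. Then $s(z)=\sup\{y:ey<z\}$ is also monotone and local, and
$$ey<z\iff y<s(z)\ \vee\ \bigl(y=s(z)\wedge e(s(z))<z\bigr).$$
The comparison $ey>z$ is dual. For a step $g=a\circ\rho$ with rounding $\rho$, we have
$$gy<z\iff\rho y<\bar a^+z,\qquad gy>z\iff\rho y>\bar a^-z.$$
By induction on $\tau$, each comparison of $\tau y$ with $z$ is a Boolean combination of expressible conditions on $z$ and comparisons of $y$ with terms in $z$.

It follows that Boolean combinations of basic formulas are closed under substituting terms for variables. The hypothesis handles comparisons with the same variable on both sides. These combinations also include all atomic formulas, since $a(x)=y$ means $x\in D_a\wedge a^+x=y$.

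It remains to eliminate $\exists y$. We keep a spare free variable throughout. By trichotomy and disjunctive normal form, it suffices to treat a conjunction of one condition $y\in X$ and comparisons $y<t$, $y=t$ or $y>t$, with terms $t$ in other variables.

If an equality occurs, substitute. Otherwise the formula is
$$\exists y\in X\ \Bigl(\bigwedge_i s_i<y\ \wedge\ \bigwedge_j y<t_j\Bigr).$$
Let $\nu(s)=\inf(X\cap(s,\top])$, a monotone local map. The set $X$ meets $(s,t)$ exactly when $\nu(s)<t$. If there are bounds on both sides, consider the largest lower bound and the smallest upper bound. This shows that the formula is equivalent to $\bigwedge_{i,j}\nu(s_i)<t_j$.

If there are bounds on only one side, the formula is a conjunction of unary local conditions on those bounds. If there are no bounds, use (H3). ∎

### 3.2 Moving local relations between chains

**Lemma 2.** *Let $g:A_p\to A_q$ be a transport along a walk, and $\bar g$ any transport along the reverse walk. Let $\theta$ be a binary local relation on $A_p$.*

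(a) *There are finitely many expressible sets $X_i\subseteq A_p$ and local relations $\theta_i$ on $A_q$ such that*
$$\theta(x,\bar gz)\iff\bigvee_i\bigl(x\in X_i\wedge\theta_i(gx,z)\bigr).$$

(b) *The relation $\theta(\bar gz,\bar gz')$ is local on $A_q$.*

*Proof.* Both statements follow by iteration from the case of one arc. So let $g=a\circ\rho$ and $\bar g=\bar a\circ\rho'$, with roundings $\rho$ and $\rho'$.

(a) Since $\rho'$ is local, we may assume $z\in D_{\bar a}$. Label $A_p$ with $D_a$ and the predicates of $\theta$. Let $k$ be the rank of $\theta$ plus two.

The chain $A_p$ is the ordered sum of the fibres $g^{-1}(u)$, for $u\in D_{\bar a}$. The fibre of $u$ contains exactly one point of $D_a$, namely $\bar a(u)$.

For each $k$-type $t$, let $T_t$ be the set of $u$ whose fibre has type $t$. It is expressible by (H1) and (H2). For each $k$-type $s$, let $X_s$ be the set of $x$ whose fibre, with $x$ marked, has type $s$. It is expressible by (H1).

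Now fix $s$, let $x\in X_s$, and mark both $x$ and $\bar a(z)$. Marking $\bar a(z)$ merely duplicates the predicate $D_a$ in its fibre. Hence the type of the marked fibre of $u$ is determined by $s$, by the set $T_t$ containing $u$, and by whether $u=gx$ and whether $u=z$. By composition, $\theta(x,\bar a(z))$ is equivalent to a first-order statement about $(D_{\bar a},<,(T_t)_t,gx,z)$. This is the required $\theta_s(gx,z)$.

(b) By (a), the relation is a finite disjunction of conditions $\bar gz\in X_i\wedge\theta_i(g\bar gz,z')$. The map $g\bar g=\rho'$ is local. ∎

### 3.3 Counting in a window

Fix a return map $F:A\to A$. Put
$$N_Q(x)=|Q\cap(x,Fx]|\in\mathbb N\cup\{\infty\}.$$

**Lemma 3.** *For every $n\in\mathbb N$ and every expressible $Q$, the set $\{x:N_Q(x)=n\}$ is expressible.*

The idea is to slide the window backwards along $Q$ for as long as it gains one point for each point it loses. By (H5) this must stop. Where it stops, the count can be computed from smaller counts.

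*Proof.* We use induction on $n$, simultaneously for all $Q$. The case $n=0$ is (H4). Let $n\ge1$.

**Step 0: preparation.** Add to $Q$ every point $x$ with $x=\sup(Q\cap[\bot,x))$, including $\bot$. The new set is expressible and closed under suprema. No count $|Q\cap(u,v]|\in\mathbb N\cup\{\infty\}$ changes, because an interval $(u,v]$ containing a new point already contained infinitely many old ones. So assume $Q$ is closed under suprema, and write $N=N_Q$.

Write $u\lessdot v$ if $u<v$ are consecutive elements of $Q$. In that case put
$$J(v)=|Q\cap(Fu,Fv]|.$$
For each finite $j$, the condition $J(v)=j$ is expressible by Lemma 2(b). If $u\lessdot v$, $u\le Fu$ and $v\le Fv$, then counting $Q\cap(u,Fv]$ in two ways gives
$$N(u)+J(v)=1+N(v).\tag{2}$$

Call $v\in Q$ *regular* if there is $u\lessdot v$ with $u\le Fu$ and $J(v)\ge1$. In that case $Q$ meets $(u,Fv]$, so $v\le Fv$ and (2) applies. Call $v$ *steady* if it is regular and $J(v)=1$. A steady point has the same count as its predecessor.

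Let $I$ be the set of points of $Q$ that are not regular. The regular points, the steady points and $I$ are expressible sets.

**Step 1: points of $Q$ that are not steady.** Let $Z$ consist of those $x\in Q$ with $N(x)\ge1$ that satisfy at least one of the following.

- (i) The point $x$ is regular, with $u\lessdot x$, and for some $j<n$ we have $N(u)=j$ and $J(x)=n+1-j$.
- (ii) There is $v$ with $x\lessdot v$, $J(v)=0$ and $N(v)=n-1$.
- (iii) We have $x\in I$ and $N_I(x)=j$ for some $j<n$, and there is $z\in I$ with
$$z\le Fx,\qquad |I\cap(z,Fx]|=j,\qquad |Q\cap(z,Fx]|=n.$$

The existence of $z$ in (iii) is a unary local property of $Fx$. All window counts tested are smaller than $n$. So $Z$ is expressible by the induction hypothesis, applied to $Q$ and to $I$.

*Every $x\in Z$ has $N(x)=n$.* In case (i) this is (2). In case (ii), $N(x)\ge1$ gives $x<v\le Fx\le Fv$, so (2) applies to $x\lessdot v$. In case (iii), both $x$ and $z$ lie in $I\cap[\bot,Fx]$, and each has exactly $j$ elements of that set above it. Hence $z=x$.

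*Every $x\in Q$ with $N(x)=n$ that is not steady lies in $Z$.* If $x$ is regular, then $J(x)\ge2$, and (2) gives (i). Otherwise $x\in I$. Let $v$ be the first of the $n$ points of $Q\cap(x,Fx]$, so that $x\lessdot v$ and $v\le Fx\le Fv$. If $J(v)=0$, then (2) gives (ii). If $J(v)\ge1$, then $v$ is regular. Hence $N_I(x)<n$, and (iii) holds with $z=x$.

**Step 2: all points of $Q$.** We claim that for $x\in Q$,
$$N(x)=n\iff\exists m\in Z\ \bigl(m\le x\text{ and every point of }Q\cap(m,x]\text{ is steady}\bigr).\tag{3}$$
The right side is expressible by (H1).

Suppose $N(x)=n$. Starting at $y_0=x$, pass to the predecessor $y_{i+1}\lessdot y_i$ whenever $y_i$ is steady. Every $y_i$ has count $n$. If the process never stops, then $y_i<Fy_i<y_{i-n-1}$ for all $i\ge n+1$. The subsequence $(y_{i(n+1)})_i$ then contradicts (H5). So the process stops, and by Step 1 it stops at a point $m\in Z$.

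Conversely, suppose $m$ exists. Then $N(m)=n$. Any $y\in Q\cap[m,x)$ with $N(y)=n$ has a successor in $Q$, namely the first point of $Q$ in its window. This successor is at most $x$, so it is steady and has count $n$.

Iterating from $m$, we reach $x$ in finitely many steps. Otherwise the supremum of the resulting sequence would be a point of $Q\cap(m,x]$ with no predecessor in $Q$, and such a point is not steady. This proves (3).

**Step 3: arbitrary points.** If $Fx<x$, then $N(x)=0$. So assume $x\le Fx$, and let $z=\max(Q\cap[\bot,x])$. Then $N(x)=|Q\cap(z,Fx]|$. By (H1) and (H4) we can distinguish two cases.

If $z\le Fz$, then
$$N(x)=N(z)+|Q\cap(Fz,Fx]|.$$
That this equals $n$ is expressible by Step 2, the induction hypothesis and Lemma 2(b).

If $Fz<z$, let $B=\{y\in Q:Fy<y\}$. Every $y\in(x,Fx]$ satisfies $y\le Fx\le Fy$, and $Q$ does not meet $(z,x]$. Hence $z=\max(B\cap[\bot,Fx])$. So $|Q\cap(z,Fx]|=n$ is a unary local property of $Fx$. ∎

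### 3.4 Counting suffices

Call a closed term $\tau$ *tame* if $\{x:\theta(x,\tau x)\}$ is expressible for every binary local relation $\theta$. By Lemma 1(b), it remains to show that all closed terms are tame.

The next two lemmas are our version of Hunter's reduction to counting [7], which builds on [4].

**Lemma 4.** *Let $e:A\to A$ be a monotone local map with image $Q$. There is $K\in\mathbb N$ such that $|Q\cap(x,ex]|\le K$ for all $x$.*

*Proof.* Label $A$ with the predicates in a formula defining $e$, and let $k$ be the rank of that formula plus two. If $z=ey$ and $x<z<ex$, then $y<x$ by monotonicity.

Suppose $y'<x$ and the marked chains $([\bot,x),y)$ and $([\bot,x),y')$ have the same $k$-type. By composition, so do $(A,y,z)$ and $(A,y',z)$. Hence $ey'=z$. So $|Q\cap(x,ex)|$ is at most the number of $k$-types. ∎

**Lemma 5.** *Every power $F^n$ of a return map is tame.*

*Proof.* We first express $x\le Fx\wedge\theta(x,Fx)$. By Lemma 1(a), it suffices to compare $Fx$ with $ex$, for a monotone local map $e$, under the assumption $x\le Fx$.

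If $ex\le x$, the comparison is determined by whether $ex=x$ and whether the window is empty. Otherwise let $Q$ be the image of $e$, which is expressible, and let $j=|Q\cap(x,ex]|$. By Lemma 4 we have $1\le j\le K$, and each value of $j$ is a local condition on $x$. Moreover,
$$ex\le Fx\iff N_Q(x)\ge j,\qquad ex=Fx\iff N_Q(x)=j\ \wedge\ Fx\in Q.$$
Both conditions are expressible by Lemma 3.

Next suppose $Fx<x$, and let $F'$ be the other return map on the same chain. By (1), $x\le F'x$. Apply Lemma 2(a) with $g=F'$, $\bar g=F$ and $z=x$. It rewrites $\theta(x,Fx)$ as a disjunction of conditions $x\in X_i\wedge\theta_i(F'x,x)$. These are covered by the first case, applied to $F'$. So $F$ is tame.

Finally, the sequence $x,Fx,\dots,F^nx$ is monotone. Cut the chain at these points. By composition, $\theta(x,F^nx)$ is a Boolean combination of local conditions $\theta'(F^jx,F^{j+1}x)$. Each of these defines the preimage under $F^j$ of an expressible set. ∎

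**Lemma 6.** *Every closed term is tame.*

*Proof.* For terms with the same source and target, write $\sigma\preceq\tau$ if
$$\sigma x=y\iff\bigvee_i\bigl(x\in X_i\wedge\theta_i(\tau x,y)\bigr)$$
for finitely many expressible $X_i$ and local $\theta_i$. Since local relations are closed under quantification:

- $\preceq$ is transitive;
- $e\tau\preceq\tau$ for every monotone local map $e$;
- if $\sigma\preceq\tau$ and $\tau$ is tame, then $\sigma$ is tame.

We also have
$$\sigma\preceq\tau\ \Longrightarrow\ b\sigma\preceq b'\tau\qquad\text{for } b,b'\in\{a^+,a^-\}.\tag{4}$$
To see this, write $b=a\circ\rho$. Then $b\sigma x=z$ holds exactly when $z\in D_{\bar a}$ and $\rho\sigma x=\bar a^+z$. Since $\rho\sigma\preceq\tau$, the last equation is a disjunction of conditions $x\in X_i\wedge\theta_i(\tau x,\bar a^+z)$. Now apply Lemma 2(a) with $g=b'$.

The steps of a term $\sigma$ trace a walk. Reduce this walk by repeatedly cancelling consecutive opposite arcs. We claim that $\sigma\preceq g$ for every transport $g$ along the reduced walk.

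The proof is by induction on $\sigma$. Applying a further local map is covered by the second property above. Applying a further step $b$ without cancellation is covered by (4). If the arc $a$ of $b$ cancels, let $g'$ be any transport along the shortened walk. Then $b\sigma\preceq b\,\bar a^+g'\preceq g'$, by (4) and because $b\,\bar a^+$ is a rounding.

Now let $\sigma$ be closed. If its reduced walk is empty, then $\sigma\preceq\mathrm{id}$, so $\sigma$ is tame. Otherwise, since the component has only one cycle, the reduced walk follows a path to that cycle, goes around it $n$ times in one direction, and returns along the path. So $\sigma\preceq\bar gF^ng$ for a return map $F$ and transports $g,\bar g$ along the path and its reverse. By Lemma 2(a),
$$\theta(x,\bar gF^ngx)\iff\bigvee_i\bigl(x\in X_i\wedge\theta_i(gx,F^ngx)\bigr).$$
This is expressible by Lemma 5 and closure under preimages. ∎

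Lemmas 1(b) and 6 prove Theorem C.

## 4. The completeness theorems

### Proof of Theorem A(1)

Turn an MSC into a network by adding two new endpoints to each process, so that $A_p=\{\bot\}+E_p+\{\top\}$. For a channel $a$, let $D_a$ consist of its sends and the endpoints, and let $D_{\bar a}$ consist of its receives and the endpoints.

Every FO formula over the MSC translates into one over the network. Only happened-before needs comment. If a causal path visits a process twice, acyclicity lets us replace the intervening part by process order. So paths with at most $|V|-1$ messages suffice, and happened-before is first-order definable.

The nine modalities are:

- strict Until and Since along the current process;
- "$x$ is a send whose receive satisfies $X$", and its converse;
- $\mathsf EX$, meaning that some event satisfies $X$;
- for $F=f_p$ and for $F=f_p^*$, where $p$ is the process of $x$, the two modalities "$x\le Fx$" and "some event in $(x,Fx]$ satisfies $X$".

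The last four are false on processes not on a cycle. They are FO-definable over the MSC: split each network quantifier into the cases $\bot$, $\top$ and an event.

Call a temporal formula *global* if it is a Boolean combination of formulas $\mathsf E\varphi$. Declare $X\subseteq A_p$ expressible if a temporal formula defines $X\cap E_p$, and each of "$\bot\in X$" and "$\top\in X$" is equivalent to a global formula.

For (H1), split the quantifiers and the free variable of a local formula in the same way. This gives Boolean combinations of global formulas and FO(<) formulas over $E_p$ with temporally definable predicates. Kamp's theorem handles those with a free variable. A sentence $\exists x\,\theta(x)$ over $E_p$ becomes $\mathsf E(p\wedge\theta')$, where $\theta'$ is the Kamp translation of $\theta$.

The message modalities define the sets $D_a$ and give (H2). The modality $\mathsf E$ gives (H3).

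The last four modalities give (H4). The endpoints cause no difficulty: $F$ fixes them, and the window of an event $x$ contains $\top$ exactly when $Fx=\top$, which is expressible by (H1) and (H2).

Finally, (H5) holds because each $A_p$ is well ordered. Theorem C applies. ∎

### Proof of Theorem B

Take one vertex with one loop $a$. Put
$$A=D_a=\{\bot\}+[0,\infty)+\{\top\},\qquad D_{\bar a}=\{\bot\}+[1,\infty)+\{\top\},$$
with $a(x)=x+1$ for real $x$. Take $f=a^+=a$. Then $f^*x<x$ for every real $x$, so all windows of $f^*$ are empty.

The modality $\mathsf E$ is definable from $\mathbf U$ and $\mathbf S$. Define expressible sets as in the previous proof. Then (H1) and (H3) follow as before, and $\Diamond_{=1}$ and $\Diamond^-_{=1}$ give (H2).

For (H4), the set $X$ meets $(x,x+1]$ exactly when $\Diamond_{(0,1)}X\vee\Diamond_{=1}X$ holds at $x$. For (H5), no infinite sequence of non-negative reals satisfies $x_{i+1}+1\le x_i$. Theorem C applies. ∎

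Over the whole real line, (H5) is the only assumption that fails. It is used only in Step 2 of Lemma 3. On the two-sided periodic signals of [5], the backward search in that step never stops.

## 5. Two cycles: proof of Theorem A(2)

Fix $k$, and suppose some component of $\Gamma$ has more channels than processes. We encode a partial map in an MSC along a closed walk too long for any modality of rank $k$ to see. We then show that no temporal formula detects whether the map has a fixed point.

### 5.1 Fixed points are invisible in strips

A *matching* is an order-preserving partial injection $h$ of a nonempty finite chain $[n]$ into itself. The sum $h\oplus h'$ acts separately on the two parts of the concatenated chain.

A *$d$-strip* consists of $d+1$ named finite chains, called rows and possibly empty, with a link relation from each row to the next. Let $S_d(h)$ be the strip whose rows $0,\dots,d$ are copies of $[n]$, with $x$ in each row linked to $h(x)$ in the next.

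**Lemma 7.** *For all $d,m$ there are matchings $h,h'$ such that $h$ has no fixed point, $h'$ has a fixed point, and $S_d(h)$ and $S_d(h')$ have the same $m$-type.*

*Proof.* Multiply strips by concatenating them row by row. Having the same $m$-type is a congruence, since Ehrenfeucht–Fraïssé strategies can be played separately on the factors. So the $m$-types form a finite monoid $H$. Writing $[h]$ for the type of $S_d(h)$, we have $[h\oplus h']=[h][h']$.

Given a matching $g$ on $[n]$, define a matching $g^\uparrow$ on the lexicographic chain $\{0,\dots,d\}\times[n]$ by
$$g^\uparrow(j,x)=(j+1,g(x))\qquad(j<d,\ x\in\operatorname{dom}g).$$
It has no fixed point.

In $S_d(g^\uparrow)$, give the element $(j,x)$ of row $t$ the index $j-t$. Links preserve the index, and the index is nondecreasing along each row. So the strip is the product of its parts of index $-d,\dots,d$. The part of index $0$ is isomorphic to $S_d(g)$. Therefore
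$$[g^\uparrow]\in H[g]H.\tag{5}$$

Choose $g$ so that the ideal $H[g]H$ has the least possible size. Every element of a finite monoid has an idempotent power. So we can let $h$ be a sum of copies of $g^\uparrow$ such that $e=[h]$ is idempotent. Then $h$ has no fixed point.

Let $h'$ be a sum of copies of $h\oplus\mathrm{id}_{[1]}\oplus h$ such that $e'=[h']$ is idempotent. Then $h'$ has a fixed point, and $ee'=e'e=e'$.

By (5), $He'H\subseteq HeH\subseteq H[g]H$. By minimality these ideals are equal. So there are $s,t\in H$ with $e=se't=(se')et$. Iterating gives $e=(se')^jet^j$ for all $j\ge1$.

Choose $j$ such that $w=(se')^j$ is idempotent. Then $we=e$. Since $w$ ends in $e'$, we also have $we=w$ and $we'=w$. Hence $e=w$, and $e'=ee'=we'=w=e$. ∎

### 5.2 Encoding a matching in an MSC

In the chosen component, take a spanning tree $T$ and two further channels $a$ and $b$. Order the processes of $T$ linearly so that every channel of $T$ points upwards.

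Form a directed graph $G$ with vertices $(i,j,p)$, where $i,j\in\mathbb Z$ and $p$ is a process of $T$. A channel $(p,q)$ gives edges from $(i,j,p)$ to:

- $(i,j,q)$, if it belongs to $T$;
- $(i+1,j,q)$, if it is $a$;
- $(i,j+1,q)$, if it is $b$.

Order the vertices lexicographically. Every edge points upwards, and the edges belonging to one channel form an order-preserving partial bijection.

Contracting the copies of $T$ yields the grid $\mathbb Z^2$. A simple cycle of the grid lifts to an undirected simple cycle of $G$, by crossing each copy of $T$ along its unique path. So $G$ has arbitrarily long undirected simple cycles. Fix one, $(v_i)_{i\in\mathbb Z/L}$, with $L\ge3$ to be chosen below.

For a matching $h$ on $[n]$, define the *cylinder* $C(h)$. It has $L$ named layers $\{i\}\times[n]$, for $i\in\mathbb Z/L$, each linearly ordered. Its links are
$$(i,x)\mapsto(i+1,x)\quad(0\le i<L-1),\qquad (L-1,x)\mapsto(0,h(x))\quad(x\in\operatorname{dom}h).$$
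We also include the relation "lie in equal or adjacent layers". The Gaifman distance between distinct elements is then the cyclic distance between their layers, or $1$ if they share a layer.

Now define the MSC $M(h)$. For each $i$, place a block $B_i$ of events on the process of $v_i$. The block begins with a *header*, an event belonging to no message, and continues with
$$\mathrm{in}(i,1),\ \mathrm{out}(i,1),\ \dots,\ \mathrm{in}(i,n),\ \mathrm{out}(i,n).$$
Omit $\mathrm{in}(i,x)$ if $(i,x)$ has no incoming link, and $\mathrm{out}(i,x)$ if it has no outgoing link. Order the blocks on each process by the order of the $v_i$.

For each link $(i,x)\mapsto(i+1,y)$, put a message between $\mathrm{out}(i,x)$ and $\mathrm{in}(i+1,y)$. Direct it like the edge of $G$ joining $v_i$ and $v_{i+1}$. Give all events the same propositional label.

The result is acyclic because the edges of $G$ point upwards. Messages on a channel preserve order because both the links and the edges of that channel do. So $M(h)$ is a finite MSC over $\Gamma$.

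Each block is FO-definable, uniformly in $h$, by counting the headers on its process. Let $\Phi$ be the sentence:

> There are $y_i,z_i\in B_i$, for $i\in\mathbb Z/L$, such that $y_i\to z_i$ and a message joins $z_i$ and $y_{i+1}$.

Since $L\ge3$, each $y_i$ must be an in-event and each $z_i$ an out-event. No block omits events of both kinds, so $y_i$ and $z_i$ come from the same element $(i,x)$. Therefore
$$M(h)\models\Phi\iff h\text{ has a fixed point}.\tag{6}$$

### 5.3 Temporal formulas see only strips

The MSC $M(h)$ is first-order interpretable in three copies of $C(h)$, one for each kind of event. A header is represented by the first element of its layer.

Existence of an event is defined with one quantifier. Process names, process order and messages are quantifier-free, using the layer names. Successor and happened-before have definitions whose rank is bounded in terms of $|V|$, by the observation on causal paths in Section 4.

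Hence a modality of rank at most $k$ translates into formulas over $C(h)$ of rank at most some $k'$ that is **independent of $L$**. Each of its arguments becomes three unary predicates. Put $r=7^{k'}$, and choose the cycle with $L>2r+1$.

Let $\widehat C(h)$ be the unrolled cylinder. Its layers are indexed by $\mathbb Z$. The links from layer $i$ to layer $i+1$ are given by $h$ when $L$ divides $i+1$, and by the identity otherwise. A *band* is the substructure on a finite interval of layers. Since $L>2r+1$, the layers $i-r,\dots,i+r$ of $C(h)$ form a structure isomorphic to the corresponding band of $\widehat C(h)$.

**Lemma 8.** *Let $\varphi$ be a temporal formula whose modalities have rank at most $k$. There are $d,m$ such that the $m$-type of $S_d(h)$ determines whether $\varphi$ holds somewhere in $M(h)$.*

*Proof.* We prove the following by induction on $\varphi$. For each $i\in\mathbb Z$ and each kind of event, consider the set of $(i,x)$ such that the event of that kind at $(i\bmod L,x)$ exists and satisfies $\varphi$. This set is first-order definable in some band of $\widehat C(h)$, with the band and the formula independent of $h$.

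Atomic formulas and Boolean connectives are immediate. For a modality, apply Gaifman's theorem to its translation over $C(h)$.

A formula relativized to the $r$-ball of a point in layer $i$ concerns only layers $i-r,\dots,i+r$. Next consider a sentence asserting that $s$ mutually distant points satisfy a relativized formula $\psi$. Distances between distinct points depend only on their layers. So the sentence is a Boolean combination of statements "layer $j$ has at least $\ell$ points satisfying $\psi$", with $\ell\le s$. Each such statement concerns only layers $j-r,\dots,j+r$.

All these formulas can therefore be evaluated in bands of $\widehat C(h)$. On each layer involved, substitute the definitions of the modality's arguments given by the induction hypothesis. Only finitely many bands occur. Take one band containing them all, and relativize quantifiers using the layer names. This completes the induction.

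Consequently, "$\varphi$ holds somewhere in $M(h)$" is a first-order sentence about one band. After translating by a multiple of $L$ and enlarging, we may assume that this band consists of layers $0,\dots,(d+1)L-1$. It is interpretable in $L$ copies of $S_d(h)$, with layer $tL+j$ represented by copy $j$ of row $t$. The sentence thus translates into a sentence about $S_d(h)$. Let $m$ be its rank. ∎

Suppose such a formula $\varphi$ were equivalent to $\Phi$ over finite MSCs. Take $d,m$ from Lemma 8 and $h,h'$ from Lemma 7. Then $\varphi$ holds somewhere in $M(h)$ if and only if it holds somewhere in $M(h')$. But by (6), $\Phi$ is false in $M(h)$ and true in $M(h')$. This contradiction proves Theorem A(2). ∎

The conclusion also holds if temporal formulas are evaluated only at initial events, because "the first event of process $p$ satisfies $X$" is itself a modality of fixed rank.
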